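\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\operatorname{av}(#1)}
\renewcommand{\arraystretch}{1.4}

\title{A Pooling Framework for MDS Storage Codes with Near-Optimal Repair and a Near-Linear Number of Substripes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a \textit{pooling} framework for building MDS codes with efficient node-repair. In an $(n,k)$ MDS code with $r=n-k$ parities and $\alpha$ substripes, repair must read at least $(n-1)\alpha/r$ symbols. Known constructions that come within a factor $1+\eps$ of this bound need $r^{\Omega(\mu)}$ substripes, where $\mu=\min\{1/\eps,\,n/r\}$. We show that $r\log n\cdot(2\log r/\eps)^{O(\mu)}$ substripes suffice, for all $n$, $k$ and $\eps$, with every helper reading at most $(1+\eps)\alpha/r$ symbols. For fixed $\eps$, the dependence on $r$ thus drops from $r^{\Theta(1/\eps)}$ to $r^{1+o(1)}$, which is optimal. The codes are randomized and use a large field. Their binary versions have $r^{2+o(1)}\log^2 n$ substripes. We also show that the exponential dependence on $\mu$ cannot be avoided for data-read, by any MDS code and for any $r$. The basic idea is to spread many short codes over the nodes, and to make the result exactly MDS by piggybacking a small shared pool of symbols onto all their parity checks.
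\end{abstract}

\section{Introduction}\label{sec:intro}
A storage system that uses an erasure code must rebuild failed nodes frequently. The cost of a repair is measured by the number of symbols read at the surviving nodes (the \textit{data-read}) and the number sent over the network (the \textit{download}). Both can be reduced by dividing each node into many symbols, but a fine division fragments the reads. Rashmi, Shah and Ramchandran~\cite{RSR} introduced piggybacking to obtain high-rate MDS codes that repair efficiently with a coarse division, and asked for the best repair-efficiency possible in this setting. The question remains a central one in the area~\cite[Open Problem~9]{survey},~\cite{ZLH}.

In this paper, we show that nearly optimal repair needs a much coarser division than earlier constructions use. We place many short codes, each with very few parities, on randomly chosen groups of nodes. Such codes are cheap to repair, but together they are not MDS, because a pattern of failures can miss some groups and leave their parities idle. A small pool of symbols, which appears in every parity check, puts all the idle parities back to use.

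We first fix some terminology. Each of $n$ nodes stores $\alpha$ symbols, and $\alpha$ is called the \textit{number of substripes} (or the sub-packetization). The code is \textit{MDS} if it stores $k\alpha$ message symbols and any $k$ nodes determine them. We write $r=n-k$ and assume $r\ge2$. The \textit{cut-set bound}~\cite{Dimakis} states that the download for repairing a node is at least $(n-1)\alpha/r$. A repair is \textit{by transfer} if the helpers send the symbols they read without any computation, so that data-read and download coincide. For $0<\eps\le1$ we put
\[ \mu=\min\{1/\eps,\ n/r\}. \]
The symbol $\log$ denotes the logarithm to base $2$, and all constants hidden in $O(\cdot)$ are absolute. Our results are as follows.

\paragraph*{(Result 1) Repair within $1+\eps$ of the cut-set bound with a near-linear number of substripes}
The cut-set bound can be met by transfer with $\alpha=r^{\lceil n/r\rceil}$~\cite{SAK,YB}, and this is essentially necessary for linear codes~\cite{TWB,BK}. Guruswami and Rawat~\cite{GR} and Rawat, Tamo, Guruswami and Efremenko~\cite{RTGE} allowed a factor $1+\eps$ and obtained $\alpha=r^{\lceil1/\eps\rceil}$. The latter paper also introduced \textit{$\eps$-MSR codes}, in which each individual helper sends at most $(1+\eps)\alpha/r$ symbols, and constructed them with $\alpha=r^{O(r/\eps)}\log n$. Later work reduced the field size~\cite{LLT} and allowed other sets of helpers~\cite{RRT}. To the best of our knowledge, the exponent of $r$ is at least of order $\mu$ in every known construction. We construct $\eps$-MSR codes, with every node repaired by transfer, that have
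\begin{equation}\label{eq:main}
\alpha\ \le\ r\log n\cdot\left(\frac{2\log r}{\eps}\right)^{O(\mu)} .
\end{equation}
For fixed $\eps$, this is within polylogarithmic factors of the bound $\alpha\ge r/4$, which holds at every rate $k/n\ge1/2$.

\paragraph*{(Result 2) A near-linear number of substripes at every fixed rate}
At a fixed rate, the known codes that meet the cut-set bound have $\alpha$ polynomial in $n$, with a degree that grows with the rate~\cite{SAK,DW}. For instance, the recent codes of~\cite{Wang} use $\alpha=\Theta(n^2)$ at rate $2/3$ and $\alpha=\Theta(n^3)$ at rate $3/4$. Since $\mu$ is bounded at a fixed rate, \eqref{eq:main} gives $\alpha=n\cdot\mathrm{polylog}(n)$ at every such rate, even with $\eps=1/\log n$.

\paragraph*{(Result 3) Binary MDS codes}
The codes in~\eqref{eq:main} have symbols of about $r\log n$ bits, but the gain does not come from the symbol size. Counting every bit as a substripe gives binary $\eps$-MSR codes with $r^2\log^2n\cdot(2\log r/\eps)^{O(\mu)}$ substripes. The exponent of $r$ is again independent of $\eps$ and of the rate.

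\paragraph*{(Result 4) A lower bound for all $n$ and $r$}
The exponential lower bounds of~\cite{TWB,BK,AG} require the cut-set bound to be met exactly. To complement the construction, we show that every MDS code, linear or not, whose average data-read is within $1+\eps$ of the cut-set bound has $r\alpha\ge 2^{\Omega(\mu)-2}$. For rates at least $1/2$ and $\log n$ at most polynomial in $r$, the smallest possible $\log\alpha$ is therefore of order $\log r+\mu$, up to a factor $\log(2/\eps)$ in the second term.

Several ingredients are borrowed. Our short codes follow the parity-check pattern of~\cite{GR,RTGE}, which builds on~\cite{SAK}. Spreading short codes so that erasures fall evenly on them is the idea of Alon, Edmonds and Luby~\cite{AEL}, whose codes are only approximately MDS. Short regenerating codes are combined with global parities in~\cite{Kamath,Holzbaur}, where the result is not MDS. Adding functions of one part of the data to the parities of another is the piggybacking operation of~\cite{RSR}. The new step is to use this operation to obtain the exact MDS property, at a negligible cost in repair. The lower bound adapts an averaging argument of Razborov~\cite{Razborov}.

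Two small examples show the mechanism. They are not competitive at this size.

\begin{example}\label{ex:short}
This example describes a short code in the style of~\cite{RTGE}. Each node $j$ of a group stores two symbols $x_j(0),x_j(1)$ and has a type, $0$ or $1$. For each $z\in\{0,1\}$ there are two parity checks. Both involve $x_j(z)$ for all $j$, and the second also involves $x_j(1-z)$ for the nodes $j$ of type $z$. A node of type $z$ is repaired from these two checks. It reads one symbol from each node of the other type and two from each node of its own type.
\end{example}

\begin{example}\label{ex:pool}
This example builds an $(8,4)$ MDS code from such short codes. Label the nodes by $\mathbb F_2^3$. Each of the $7$ nonzero linear forms splits the nodes into two groups of four. Put a short code, with two nodes of each type, on each of these $14$ groups. This gives $14$ symbols per node and $56$ checks.

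Suppose four nodes fail, and let the $d$th form vanish on $e_d$ of them. If $e_d\neq2$, one group of that form has fewer than two failures, and $2|e_d-2|$ of its checks are idle. Parseval's identity gives $\sum_d(e_d-2)^2=4$, so at most $8$ checks are idle in total.

Now give each node $3$ \textit{pool} symbols, and let all $24$ of them appear in each of the $56$ checks. Add $3$ checks on the pool alone and $9$ checks on all symbols. Then $\alpha=17$, and there are $68=4\alpha$ checks. The failed nodes hold $12$ pool symbols. Three of these are accounted for by the checks on the pool, and the other nine are enough to occupy every idle check. By Theorem~\ref{thm:framework} below, generic coefficients make the code MDS. A repair reads $4$ symbols for each form and $21$ pool symbols, that is, $49$ symbols in place of $68$.
\end{example}

The remainder of the paper is arranged as follows. Section~\ref{sec:framework} describes the pooling framework. Section~\ref{sec:design} gives the design that yields Results 1--3, and Section~\ref{sec:lower} gives Result~4. Section~\ref{sec:compare} compares our codes with earlier ones, and Section~\ref{sec:conclusions} concludes. The construction does not depend on Section~\ref{sec:lower}.

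\section{The Pooling Framework}\label{sec:framework}
We specify a linear code by a \textit{pattern}, which lists the symbols that each parity check involves. The coefficients of these symbols are chosen at the end.

The framework starts from a \textit{short pattern} with parameters $(a,s)$. It is defined on a set of nodes, called a \textit{bucket}, each of which contributes $s$ symbols. It has $as$ checks on these symbols, with two properties.
\begin{itemize}
\item[(S1)] The checks form $s$ groups of size $a$. Every check in the $z$th group involves the $z$th symbol of every node in the bucket, and possibly further symbols.
\item[(S2)] Each node of the bucket has $s$ \textit{designated} checks. These can be paired one-to-one with its $s$ symbols, so that each check involves the symbol paired with it.
\end{itemize}
In Example~\ref{ex:short}, $a=s=2$.

A \textit{layout} consists of $D$ \textit{rounds}. Each round partitions the $n$ nodes into $C$ buckets, where $Ca\le r$. Each node stores $s$ symbols for each round, and $p$ further \textit{pool} symbols. Thus
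\[ \alpha=Ds+p . \]
The code is defined by the following $r\alpha$ checks.

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Checks & Number & Symbols involved\\
\hline
Local & $as$ per bucket per round & those given by the short pattern, and all $np$ pool symbols\\
Pool & $p$ & all $np$ pool symbols\\
Global & $Ds(r-Ca)+(r-1)p$ & all symbols\\
\hline
\end{tabular}
\end{center}

A bucket with $e<a$ failed nodes leaves $(a-e)s$ of its checks idle. We therefore define the \textit{waste} of a set $R$ of $r$ nodes as
\[ W(R)=\sum_{P}\big(a-|R\cap P|\big)_+ , \]
where $P$ runs over the buckets of all rounds and $(x)_+=\max\{x,0\}$. The next theorem shows that the code is MDS whenever the pool can absorb the waste.

\begin{thm}\label{thm:framework}
Suppose that $sW(R)\le(r-1)p$ for every set $R$ of $r$ nodes. Choose all coefficients independently and uniformly from a field of size $q\ge8r\alpha\binom nr$. With probability at least $3/4$, both of the following hold.
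\begin{enumerate}
\item The code is an $(n,k)$ MDS code.
\item Each node is determined by those symbols of the other nodes that appear in the pool checks or in its $Ds$ designated checks.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Treat the coefficients as distinct indeterminates. A square submatrix of the parity-check matrix then has a nonzero determinant if its checks can be paired one-to-one with symbols they involve, because different pairings contribute different monomials.

Fix a set $R$ of $r$ nodes. We pair the $r\alpha$ checks with the $r\alpha$ symbols of $R$ in three steps.
\begin{itemize}
\item In each bucket $P$ and each group $z$, use (S1) to pair $\min\{a,|R\cap P|\}$ checks with the $z$th symbols, for that round, of distinct nodes of $R\cap P$. Exactly $sW(R)$ local checks remain.
\item Pair these checks and the $p$ pool checks with distinct pool symbols of $R$. This is possible because each of them involves every pool symbol, and $sW(R)+p\le rp$.
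\item The remaining symbols are as many as the global checks, which involve all symbols. Pair them arbitrarily.
\end{itemize}

Next fix a node $i$. By (S2), its designated checks can be paired with its $Ds$ non-pool symbols. The pool checks can be paired with its pool symbols. So the $\alpha\times\alpha$ matrix of these checks, restricted to node $i$, also has a nonzero determinant.

The product of all these determinants is a nonzero polynomial of degree $\binom nr r\alpha+n\alpha\le2r\alpha\binom nr$. By the Schwartz--Zippel lemma~\cite{Schwartz}, it vanishes at a random point with probability at most $1/4$. If it does not vanish, the code has dimension $k\alpha$, any $r$ nodes can be solved for from the other $k$, and each node can be solved for from the stated checks.
\end{IEEEproof}

Being linear and MDS, the code can be encoded systematically on any $k$ nodes.

Every repair reads the whole pool, so $p$ must be small compared with $\alpha/r$. The condition of Theorem~\ref{thm:framework} then requires the waste to be small compared with $D$. Since the layout has $DC$ buckets, only about a $1/r$ fraction of its checks may be idle. We shall see that this can be achieved with $a$ only logarithmic in $r$.

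\section{Code Design}\label{sec:design}
In this section we choose the short pattern and the layout. We first describe the repair within one bucket, and then spread the buckets over the nodes.

\subsection{Efficient repair within a bucket}\label{sec:short}
We use the pattern of~\cite{GR,RTGE}, which extends Example~\ref{ex:short}. Let $s=a^m$, and index the $s$ symbols of node $j$ as $x_j(z)$, $z\in\mathbb Z_a^m$. Each node $j$ of the bucket has a \textit{type} $(h_j,v_j)\in\{1,\ldots,m\}\times\mathbb Z_a$. Let $\mathbf e_h$ denote the $h$th unit vector. For $z\in\mathbb Z_a^m$ and $u\in\mathbb Z_a$, the check $(z,u)$ involves
\begin{itemize}
\item the symbol $x_j(z)$ of every node $j$ in the bucket, and
\item the symbol $x_j(z+u\mathbf e_{h_j})$ of every node $j$ in the bucket with $z_{h_j}=v_j$.
\end{itemize}
Property (S1) is immediate. The designated checks of a node $i$ of type $(h,v)$ are the $a^m$ checks $(z,u)$ with $z_h=v$. Pairing $(z,u)$ with $x_i(z+u\mathbf e_h)$ gives (S2).

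Consider the symbols of another node $j$ of the bucket that appear in these checks.

\textit{Case 1 ($h_j\ne h$):} Adding $u\mathbf e_{h_j}$ does not change coordinate $h$. Only the $a^{m-1}$ symbols $x_j(z)$ with $z_h=v$ appear.

\textit{Case 2 ($h_j=h$, $v_j\neq v$):} No designated check has $z_{h_j}=v_j$. The same $a^{m-1}$ symbols appear.

\textit{Case 3 ($j$ has the same type as $i$):} All $a^m$ symbols appear.

Let $X_{ij}$ be the number of rounds in which $i$ and $j$ share a bucket, and let $X'_{ij}$ be the number in which they share both a bucket and a type. By Theorem~\ref{thm:framework}, node $i$ is repaired by transfer, reading at most
\begin{equation}\label{eq:read}
p+a^{m-1}X_{ij}+a^mX'_{ij}
\end{equation}
symbols from node $j$.

\subsection{Spreading the buckets}\label{sec:layout}
Given $n$, $r$ and $\eps$, put
\[ \eta=\frac{\eps}{10},\qquad L=\left\lceil\frac{2}{\eta^2}\ln\frac{4r}{\eta^2}\right\rceil,\qquad D=\left\lceil\frac{12\,r\ln n}{\eta^2}\right\rceil . \]
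If $r\le L$, take $C=1$ and $a=r$. Otherwise take $C=\lfloor r/L\rfloor$ and $a=\lfloor(1-\eta)r/C\rfloor$. In the second case $L\le r/C<2L$ and $C\le\eta r$. Hence in both cases
\begin{equation}\label{eq:a}
2\le a\le\min\{r,2L\},\qquad (1-2\eta)r\le Ca\le r .
\end{equation}

Give each bucket $\nu=\lceil n/C\rceil$ \textit{seats}, and set
\[ m=\min\big\{\lceil1/\eta\rceil,\ \lceil\nu/a\rceil\big\} . \]
Assign the $am$ types to the seats of each bucket in cyclic order. In each round, independently, place the $n$ nodes in distinct seats chosen uniformly at random among the $C\nu$ seats. A node takes the bucket and the type of its seat.

\begin{lemma}\label{lem:layout}
With probability at least $3/4$, the layout satisfies
\[ W(R)\le\frac{\eta D}{2},\qquad X_{ij}\le\frac{(1+\eta)D}{C},\qquad X'_{ij}\le\frac{2\eta D}{Ca} \]
for all sets $R$ of $r$ nodes and all $i\ne j$.
\end{lemma}
The proof is given in the appendix.

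\subsection{The resulting codes}
It remains to choose the size of the pool.

\begin{thm}\label{thm:main}
Let $k\ge1$, $r\ge2$ and $0<\eps\le1$, and let $L$ and $D$ be as above. There is an integer
\[ \alpha\le 2D\cdot\min\{r,2L\}^{\min\{\lceil10/\eps\rceil,\ \lceil3n/r\rceil\}} \]
with the following property. Over every field of size $q\ge8r\alpha\binom nr$, there is a linear $(n,k)$ MDS code with $\alpha$ substripes in which every node is repaired by transfer, reading at most $(1+\eps)\alpha/r$ symbols from each other node. This $\alpha$ satisfies~\eqref{eq:main}, and the random construction produces such a code with probability more than $1/2$.
\end{thm}
\begin{IEEEproof}
Take a layout as in Lemma~\ref{lem:layout}, with $s=a^m$ and $p=\lceil\eta Ds/r\rceil$. Since $r\ge 2$,
\[ sW(R)\le\eta Ds/2\le(r-1)p , \]
so Theorem~\ref{thm:framework} applies. Since $\eta D/r\ge1$, we have $p\le2\eta Ds/r$. By~\eqref{eq:read} and~\eqref{eq:a}, the number of symbols read from any one helper is at most
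\[ \frac{2\eta Ds}{r}+\frac{(1+3\eta)Ds}{Ca}\ \le\ \left(2\eta+\frac{1+3\eta}{1-2\eta}\right)\frac{Ds}{r}\ \le\ (1+9\eta)\frac{\alpha}{r}\ \le\ (1+\eps)\frac\alpha r . \]

Next, $\alpha=Ds+p\le2Da^m$, and $\nu/a\le(n+C)/(Ca)\le3n/r$. Together with~\eqref{eq:a}, this gives the stated bound on $\alpha$. It implies~\eqref{eq:main} because $D=O(\eps^{-2}r\log n)$ and $L=O(\eps^{-2}\log(2r/\eps))$. The probability of success is at least $(3/4)^2$.
\end{IEEEproof}

\begin{cor}\label{cor:binary}
Over every finite field, including $\mathbb F_2$, there is a linear $(n,k)$ MDS code with at most $r^2\log^2n\cdot(2\log r/\eps)^{O(\mu)}$ substripes in which every node is repaired by transfer, reading at most a fraction $(1+\eps)/r$ of each other node.
\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:main} over an extension of the given field of degree $O(r\log n+\log\alpha)$, and write each symbol in a fixed basis. This preserves the MDS property and the fraction of each node that is read.
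\end{IEEEproof}

\section{A Lower Bound on the Number of Substripes}\label{sec:lower}
We now show that the factors $r$ and $2^{\Omega(\mu)}$ in~\eqref{eq:main} are both needed. In this section the code may be nonlinear, over any finite alphabet. For each node $i$ there is a fixed set $B_i$ of symbol positions in the other nodes, whose contents determine node $i$. The \textit{average data-read} is $\frac1n\sum_i|B_i|$.

\begin{thm}\label{thm:lower}
If an $(n,k)$ MDS code with $r\ge2$ parities and $\alpha$ substripes has average data-read at most $(1+\eps)(n-1)\alpha/r$, then
\[ \log(r\alpha)\ \ge\ \frac{1}{1008\,(\eps+r/n)}-2 . \]
\end{thm}
The proof is given in the appendix. Its idea is to draw batches of about $r/2$ repairs at random, and to record for each position which batches use it. For about $1/(\eps+r/n)$ batches, each batch adds a constant amount of entropy to this record. On the other hand, the $r\alpha$ positions of a typical set of $r$ nodes already exhibit most of the records that occur.

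\begin{cor}\label{cor:tight}
Let $k\ge r\ge2$ and $0<\eps\le1$. Let $\alpha^*$ be the least number of substripes of an $(n,k)$ MDS code whose average data-read is within $1+\eps$ of the cut-set bound. Then $\alpha^*\ge r/4$, and
\[ \Omega(\log r+\mu)-2\ \le\ \log\alpha^*\ \le\ O\big(\log r+\log\log n+\mu\log(2/\eps)\big). \]
\end{cor}
\begin{IEEEproof}
Any $k$ nodes are independent, so a repair reads from at least $k$ nodes. Thus $(1+\eps)(n-1)\alpha^*/r\ge k\ge n/2$, which gives $\alpha^*\ge r/4$. Hence $(\alpha^*)^2\ge r\alpha^*/4$, and Theorem~\ref{thm:lower} with $\eps+r/n\le2/\mu$ gives $\log\alpha^*\ge\mu/4032-2$. Averaging the two bounds gives the left inequality. The right inequality follows from~\eqref{eq:main}, since $(\ln r)^t\le r\,t^t$ for $t>0$ and $\mu\le1/\eps$.
\end{IEEEproof}

Some dependence on $n$ is also needed when the load on each helper is bounded: for fixed $r$ and small fixed $\eps$, the number of substripes of a linear $\eps$-MSR code must grow almost logarithmically with $n$~\cite{RTGE}.

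\section{Comparison of Different Codes}\label{sec:compare}
The table below lists high-rate MDS codes whose repair meets or approaches the cut-set bound. The second column gives the ratio of the download to this bound. The third column says whether the same ratio holds at each individual helper.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Code & Ratio & Per helper & Number of substripes\\
\hline
Optimal-access codes~\cite{SAK,YB} & $1$ & Y & $r^{\lceil n/r\rceil}$\\
Symmetric-algebra codes~\cite{Wang}, rates $2/3$ and $3/4$ & $1$ & Y & $\Theta(r^2)$ and $\Theta(r^3)$\\
Near-optimal repair codes~\cite{GR,RTGE} & $1+\eps$ & N & $r^{\lceil1/\eps\rceil}$\\
$\eps$-MSR codes~\cite{RTGE} & $1+\eps$ & Y & $r^{O(r/\eps)}\log n$\\
Theorem~\ref{thm:main} & $1+\eps$ & Y & $r\log n\cdot(2\log r/\eps)^{O(\mu)}$\\
Corollary~\ref{cor:binary} (binary) & $1+\eps$ & Y & $r^2\log^2n\cdot(2\log r/\eps)^{O(\mu)}$\\
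\hline
\end{tabular}
\end{center}

The difference is clearest when $n$ is polynomial in $r$ and we allow $\alpha=r^c$ for a constant $c>1$. If $n/r$ is large, the codes of~\cite{GR,RTGE} then exceed the cut-set bound by a constant fraction of about $1/c$. By~\eqref{eq:main}, our codes exceed it by a fraction $O_c(\log\log r/\log r)$, which tends to zero. Theorem~\ref{thm:lower} shows that this is optimal for data-read up to the factor $\log\log r$, once $n/r$ is a sufficiently large multiple of $\log r$.

The improvement is asymptotic in $r$. When $r\le L$, the layout has one bucket per round and we gain nothing over~\cite{RTGE}. Several of the earlier codes are also explicit and work over small fields, while ours are randomized and have dense global checks.

\section{Conclusions and Open Problems}\label{sec:conclusions}
We have described a pooling framework that turns a collection of short codes into a single MDS code while almost preserving their repair-efficiency. It gives repair within $1+\eps$ of the cut-set bound with a number of substripes that is nearly linear in the number of parities. Together with the lower bound, this determines the logarithm of the required number of substripes for data-read, up to constants and a factor $\log(2/\eps)$, whenever the rate is at least $1/2$ and $\log n$ is at most polynomial in $r$.

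Several questions remain. We do not know an explicit construction with these parameters, or whether a near-linear number of substripes is possible over a field of polynomial size. The gap between $2^{\Omega(1/\eps)}$ and $(2/\eps)^{O(1/\eps)}$ is open, as is repair from an arbitrary set of fewer than $n-1$ helpers. Finally, Theorem~\ref{thm:lower} concerns data-read only. We were not able to prove an exponential bound when only the download is required to be near-optimal.

\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:layout}]
\textit{The waste.} If $r\le L$, then $W(R)=0$. Otherwise put $\lambda=r/C$, so that $\lambda\ge L$ and $a\le(1-\eta)\lambda$. Fix $R$. In each round, the seats taken by $R$ form a uniformly random $r$-subset of the $C\nu$ seats. The indicators of such a subset are negatively associated~\cite{JP}. In particular, for nonnegative nonincreasing functions of disjoint sets of these indicators, the expectation of the product is at most the product of the expectations.

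Apply this first to the seats of one bucket $P$:
\[ \E\,e^{-\eta|R\cap P|}\le\Big(1-\frac{\lambda}{\nu}(1-e^{-\eta})\Big)^{\nu}\le e^{-\lambda(\eta-\eta^2/2)} . \]
By the choice of $a$ and $L$,
\[ \E\,e^{\eta(a-|R\cap P|)_+}\le1+e^{\eta a}\,\E\,e^{-\eta|R\cap P|}\le1+e^{-\lambda\eta^2/2}\le1+\frac{\eta^2}{4r} . \]
Now apply it to the $C\le r$ buckets of a round, and use the independence of the rounds. This gives $\E\,e^{\eta W(R)}\le e^{\eta^2D/4}$. By Markov's inequality,
\[ \Pr\big(W(R)>\eta D/2\big)\le e^{-\eta^2D/4}\le n^{-3r} . \]
There are at most $n^r$ sets $R$, so the first condition fails with probability at most $n^{-2r}$.

\textit{The shared rounds.} Fix $i\ne j$. In one round, they share a bucket with probability $(\nu-1)/(C\nu-1)\le1/C$. At most $\lfloor(\nu-1)/(am)\rfloor$ other seats have the same bucket and type as a given seat. So $i$ and $j$ share both with probability at most $1/(Cam)$, and never do so if $am\ge\nu$. By the choice of $m$, this probability is at most $\eta/(Ca)$.

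The Chernoff bound states that a binomial variable with mean at most $M$ exceeds $(1+t)M$ with probability at most $e^{-t^2M/3}$, for $0<t\le1$. Use it with $(M,t)=(D/C,\eta)$ for $X_{ij}$, and with $(M,t)=(\eta D/(Ca),1)$ for $X'_{ij}$. As $C\le Ca\le r$, each of the two conditions fails with probability at most $e^{-\eta^2D/(3r)}\le n^{-4}$. Summing over the pairs, the total probability of failure is at most $n^{-2r}+n^{-2}<1/4$.
\end{IEEEproof}

\medskip
We now prepare for the proof of Theorem~\ref{thm:lower}. Let $\Omega$ be the set of all $n\alpha$ symbol positions. Let $N_i$ be the positions of node $i$, and let $N_R=\bigcup_{i\in R}N_i$. For a vector $y\in\mathbb R^\Omega$, write $y(A)=\sum_{c\in A}y(c)$. Let $\bar y$ be the constant vector with entries $r/n$. Let $H(A)$ be the entropy of the symbols at positions $A$ in a uniformly random codeword, measured in symbols. The function
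\[ f(A)=\bar y(A)-|A|+H(A) \]
is submodular, and $f(\emptyset)=f(\Omega)=0$.

Call a set $X\subseteq\Omega$ \textit{correctable} if its symbols are determined by those outside it. Call $y$ \textit{admissible} if it is a convex combination of indicator vectors of correctable sets, and define its \textit{deficit} as $\sigma(y)=r\alpha-y(\Omega)$. The sets $N_R$ with $|R|=r$ are correctable, so $\bar y$ is admissible with deficit $0$.

If $X$ is correctable, then $k\alpha=H(\Omega\setminus X)\le H(A)+n\alpha-|X\cup A|$ for every $A$. This rearranges to $|A|-H(A)\le|X\cap A|+r\alpha-|X|$. Averaging, every admissible $y$ satisfies
\begin{equation}\label{eq:adm}
\bar y(A)-y(A)\le f(A)+\sigma(y)\qquad\text{for all }A\subseteq\Omega .
\end{equation}
Taking $y=\bar y$ shows that $f\ge0$. Taking $A=\emptyset$ shows that deficits are nonnegative.

The \textit{atoms} of sets $U_1,\ldots,U_K$ are the classes of positions that lie in exactly the same sets among them. The next lemma extends~\eqref{eq:adm} from $K$ sets to every union of their atoms, with a loss only linear in $K$. Its proof is a variant of the argument in~\cite{Razborov} that uses no complements of the sets.

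\begin{lemma}\label{lem:atoms}
Let $U_1,\ldots,U_K\subseteq\Omega$ and $w_l=\one_{U_1}+\cdots+\one_{U_l}$. For every union $G$ of atoms and every admissible $y$,
\[ \bar y(G)-y(G)\le4\sum_{l=1}^Kf(U_l)+\langle y-\bar y,w_K\rangle+(K+1)\sigma(y). \]
\end{lemma}
\begin{IEEEproof}
For $u:\Omega\to\mathbb Z$, let $\phi(u)=\sum_{\theta\in\mathbb Z}f(\{u\ge\theta\})$. This is nonnegative, and it does not change when an integer constant is added to $u$. We use two further properties:
\[ \phi(u\vee v)+\phi(u\wedge v)\le\phi(u)+\phi(v),\qquad \phi(u+\one_U)\le\phi(u)+f(U). \]
The first is submodularity applied to the level sets. For the second, let $\Lambda_\theta=\{u\ge\theta\}$. The level sets of $u+\one_U$ are $\Lambda_\theta\cup(\Lambda_{\theta-1}\cap U)$, and
\[ f\big(\Lambda_\theta\cup(\Lambda_{\theta-1}\cap U)\big)\le f(\Lambda_\theta)+f(\Lambda_{\theta-1}\cap U)-f(\Lambda_\theta\cap U). \]
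The last two terms telescope to $f(U)$ when summed over $\theta$.

Let $\xi_l:\Omega\to\{0,1\}$ be constant on each atom of $U_1,\ldots,U_l$, with independent uniform values on the atoms. We claim that
\begin{equation}\label{eq:random}
\E\,\phi(w_l+\xi_l)\le f(U_1)+\cdots+f(U_l).
\end{equation}
This is clear for $l=0$. For $l\ge1$, take independent copies $\xi,\xi'$ of $\xi_{l-1}$, and put
\[ u=w_{l-1}+\xi+2\cdot\one_{U_l},\qquad v=w_{l-1}+\xi'+1 . \]
Then $u\ge v$ on $U_l$ and $u\le v$ elsewhere. Hence $u\wedge v-w_l$ equals $\xi'$ on $U_l$ and $\xi$ elsewhere, while $u\vee v-w_l-1$ equals $\xi$ on $U_l$ and $\xi'$ elsewhere. Both are distributed as $\xi_l$. The two properties of $\phi$ now give
\[ 2\,\E\,\phi(w_l+\xi_l)\le\E\,\phi(u)+\E\,\phi(v)\le2\,\E\,\phi(w_{l-1}+\xi_{l-1})+2f(U_l), \]
which proves~\eqref{eq:random} by induction.

Write $w=w_K$ and $\xi=\xi_K$. Let $\xi^*$ equal $\xi$ on $G$ and $1-\xi$ elsewhere. Each of $\xi,\xi^*,1-\xi,1-\xi^*$ is distributed as $\xi_K$, and
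\[ w+\one_G=\big[(w+\xi)\wedge(w+\xi^*)\big]\vee\big[(w+1-\xi)\wedge(w+1-\xi^*)\big]. \]
Since $\phi\ge0$, the first property and~\eqref{eq:random} give $\phi(w+\one_G)\le4\sum_lf(U_l)$. Finally, sum~\eqref{eq:adm} over the sets $\{w+\one_G\ge\theta\}$ for $1\le\theta\le K+1$. This gives $\langle\bar y-y,w+\one_G\rangle\le\phi(w+\one_G)+(K+1)\sigma(y)$, and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Put $\delta=\eps+r/n$. We may assume that $\delta\le1/168$, since otherwise the bound is trivial. Let $K=\lfloor1/(168\delta)\rfloor$, $t=\lfloor r/2\rfloor$ and $A_i=B_i\cup N_i$.

\textit{Step 1 (one batch).} Draw nodes $i_1,\ldots,i_t$ independently and uniformly, and let $I$ be the set of nodes drawn. Put
\[ U=\bigcup_{j}A_{i_j},\qquad Y=\bigcup_{j}\Big(N_{i_j}\setminus\bigcup_{j'<j}A_{i_{j'}}\Big),\qquad \sigma=\bar y(U)-|Y| . \]
Repairing $i_1,i_2,\ldots$ in this order recovers the symbols in $Y$ from those in $U\setminus Y$. So $H(U)\le|U|-|Y|$, that is, $f(U)\le\sigma$. For the same reason, $(N_R\setminus U)\cup Y$ is correctable whenever $|R|=r$. Averaging over $R$, the vector $y=\bar y\one_{\Omega\setminus U}+\one_Y$ is admissible, with deficit $\sigma$.

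For a position $c$, let $\pi(c)$ be the fraction of nodes $i$ with $c\in A_i$. Put $\psi=\sum_{j=0}^{t-1}(1-\pi)^j$ and $\omega=\pi\psi=1-(1-\pi)^t$. Then $\Pr(c\in U)=\omega(c)$ and $\Pr(c\in Y)=\psi(c)/n$. Write $\av{\cdot}$ for the average over $c\in\Omega$. The hypothesis gives $\av\pi\le(1+\delta)/r$.

The function $\psi$ is nonincreasing in $\pi$, and $\omega$ is nondecreasing in $\pi$. Chebyshev's sum inequality therefore gives $\av{\pi\psi}\le\av\pi\av\psi$ and $\av{\psi\omega}\le\av\psi\av\omega$. Also $t\ge\av\psi\ge t-\binom t2\av\pi\ge t/2\ge r/6$. We obtain
\begin{align}
\E\,\sigma&=r\alpha\av{\pi\psi}-\alpha\av\psi\le\delta\alpha\av\psi\le\delta r\alpha/2,\label{eq:e1}\\
\E\,\bar y(U)&=r\alpha\av\omega\ge\E|Y|=\alpha\av\psi\ge r\alpha/6,\label{eq:e2}\\
\E\langle\one_Y,\omega\rangle&=\alpha\av{\psi\omega}\le r\alpha\av\omega^2\le r\alpha\av{\omega^2}=\E\langle\bar y\one_U,\omega\rangle.\label{eq:e3}
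\end{align}

\textit{Step 2 (a new batch cannot be predicted from earlier ones).} Draw $K$ independent batches, and index their data as $I_l,U_l,Y_l,\sigma_l,y_l$. Fix $l\le K$, and let $G$ be any union of atoms of $U_1,\ldots,U_{l-1}$. Apply Lemma~\ref{lem:atoms} to $U_1,\ldots,U_l$, the set $G\cap U_l$ and the vector $y_l$. This gives $\bar y(G\cap U_l)\le|G\cap Y_l|+\Delta_l$, where
\[ \Delta_l=4\sum_{j\le l}\sigma_j+\langle\one_{Y_l}-\bar y\one_{U_l},w_{l-1}\rangle+l\sigma_l . \]
The vector $w_{l-1}$ is independent of the $l$th batch and has mean $(l-1)\omega$. By~\eqref{eq:e3}, $\E\,\Delta_l\le5K\,\E\,\sigma$.

Next let $y'$ be the average of $\one_{N_R}$ over the $r$-sets $R\supseteq I_l$. It is admissible with deficit $0$, and it has mean $\bar y$ by symmetry. Apply Lemma~\ref{lem:atoms} to $U_1,\ldots,U_{l-1}$, the set $\Omega\setminus G$ and the vector $y'$. This gives
\[ y'(G)-\bar y(G)\le\Delta'_l:=4\sum_{j<l}\sigma_j+\langle y'-\bar y,w_{l-1}\rangle , \]
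where $\E\,\Delta'_l\le4K\,\E\,\sigma$. Taking $G=\emptyset$ shows that $\Delta'_l\ge0$. Now $y'-\bar y=(1-\kappa)(\one_{N_{I_l}}-|I_l|/n)$, where $\kappa=(r-|I_l|)/(n-|I_l|)\le1/2$. Since $Y_l\subseteq N_{I_l}$ and $|I_l|\le r/2$, it follows that $|G\cap Y_l|\le\bar y(G)/2+2\Delta'_l$. Combining the two estimates,
\begin{equation}\label{eq:predict}
\bar y(G\cap U_l)\le\tfrac12\bar y(G)+\Delta_l+2\Delta'_l .
\end{equation}
The error term does not depend on $G$, and by~\eqref{eq:e1} its mean is at most $13K\delta r\alpha/2$.

\textit{Step 3 (the entropy is large).} Fix the batches. Let $c$ be a uniformly random position, so that $\Pr(c\in A)=\bar y(A)/(r\alpha)$, and let $b_l=\one_{U_l}(c)$. Write $H_2$ for entropy in bits with respect to $c$. Let $\rho=\Pr(b_l=1\mid b_1,\ldots,b_{l-1})$. The binary entropy of $\rho$ is at least $2\min\{\rho,1-\rho\}=2\rho-4(\rho-\frac12)_+$. Taking $G=\{\rho>\frac12\}$ in~\eqref{eq:predict} gives
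\[ H_2(b_l\mid b_1,\ldots,b_{l-1})\ge\frac{2\bar y(U_l)-4(\Delta_l+2\Delta'_l)}{r\alpha} . \]
Summing over $l$, averaging over the batches and using~\eqref{eq:e2},
\[ \E\,H_2(b_1,\ldots,b_K)\ge K\left(\tfrac13-26K\delta\right). \]

\textit{Step 4 (the entropy is small).} Let $R$ be an independent, uniformly random set of $r$ nodes. Let $G$ be the union of those atoms of $U_1,\ldots,U_K$ that do not meet $N_R$. Lemma~\ref{lem:atoms} with $y=\one_{N_R}$, together with~\eqref{eq:e1}, gives $\E\,\bar y(G)\le4K\,\E\,\sigma\le2K\delta r\alpha$. There are at most $r\alpha$ atoms outside $G$, and at most $2^K$ inside it. Conditioning on whether $c\in G$,
\[ \E\,H_2(b_1,\ldots,b_K)\le1+\log(r\alpha)+2K^2\delta . \]
Steps 3 and 4 together give
\[ \log(r\alpha)\ge K\left(\tfrac13-28K\delta\right)-1\ge\frac K6-1\ge\frac1{1008\,\delta}-2 . \]
\end{IEEEproof}

\end{document}
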